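\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\as}{\quad\mathrm{a.s.}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}
\title{Exact Conditions in the Almost Sure Central Limit Theorem under Strong Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W$ be a Brownian motion and let $b_n\uparrow\infty$ be arbitrary. We prove that the approximation $M_n-W(b_n)=o(\sqrt{b_n})$ implies the almost sure central limit theorem for a function $f$ if and only if $f$ is almost everywhere continuous and $|f(x)|\le Ce^{x^2/2-c|x|}$ for some $c,C>0$. For prescribed rates of approximation we give an exact integral test. We also determine the rates and the sequences $\{b_n\}$ for which a monotone integrable majorant of $f$ suffices. For step-reinforced random walks, such a majorant suffices as soon as the steps have finite variance.

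\vskip 0.2cm
\noindent{\it MSC:} primary 60F15; secondary 60F05, 60G50
\vskip 0.2cm
\noindent{\it Keywords:} Almost sure central limit theorem, strong approximation, integral test, hypercontractivity, step-reinforced random walk
\end{abstract}

\section{Introduction and main results}

Let $W$ be a standard Brownian motion, $Z$ a standard normal variable, and $0\le b_0<b_1<\cdots$ a sequence tending to infinity. Put
\[
d_k=\frac{b_k-b_{k-1}}{b_k},\qquad D_n=\sum_{k=1}^nd_k .
\]
By a \emph{test function} we mean a Borel function $f$ with $\E|f(Z)|<\infty$. The almost sure central limit theorem (ASCLT) for a random sequence $M=\{M_n\}$ and a test function $f$ is the relation
\begin{equation}\label{asclt}
\frac1{\log b_n}\sum_{k=1}^nd_k\,f\Big(\frac{M_k}{\sqrt{b_k}}\Big)\to\E f(Z)\as
\end{equation}

For sums of standardized i.i.d.\ variables, $b_n=n$ and bounded continuous $f$, it is due to Brosamler \cite{Br}, Schatte \cite{Sc}, and Lacey and Philipp \cite{LP}. Berkes, Cs\'aki and Horv\'ath \cite{BCH} allowed
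\begin{equation}\label{gamma}
|f(x)|\le e^{\gamma x^2}\quad\text{for some }\gamma<1/2,
\end{equation}
and Ibragimov and Lifshits \cite{IL} required only an integrable, monotone and mildly regular majorant. Their result essentially concerns the class
\[
\mathcal C_I=\{f:\ f\text{ is Borel and a.e.\ continuous},\ \E f^*(|Z|)<\infty\},\qquad f^*(x)=\sup_{|y|\le x}|f(y)|.
\]
Berkes and H\"ormann \cite{BH} treated independent, non-identically distributed summands under \eqref{gamma}. Extending their work, Hu, Wang and Dong \cite[Theorem 1.1]{HWD} proved \eqref{asclt} for continuous $f$ satisfying \eqref{gamma} and any random sequence with
\begin{equation}\label{sa}
M_n-W(b_n)=o(\sqrt{b_n})\as,
\end{equation}
under the spacing condition $b_{n+1}-b_n=o(b_n/\log\log b_n)$. By \cite{BH}, the error in \eqref{sa} cannot be enlarged by any factor tending to infinity. Here we find the exact form of the other two hypotheses.

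The choice $f=1$ shows that \eqref{asclt} calls for
\begin{equation}\label{norm}
D_n\sim\log b_n,
\end{equation}
which holds whenever $b_{n+1}/b_n\to1$. In every case $D_n\to\infty$, since $\prod_{k=2}^n(1-d_k)=b_1/b_n\to0$. To cover all sequences $\{b_n\}$ we set
\[
T_n(f,M)=\frac1{D_n}\sum_{k=1}^nd_k\,f\Big(\frac{M_k}{\sqrt{b_k}}\Big).
\]

\begin{theorem}\label{t1}
For every increasing sequence $b_n\to\infty$ and every test function $f$, the following are equivalent.
\begin{itemize}
\item[(i)] $T_n(f,M)\to\E f(Z)$ a.s.\ for every $M$ satisfying \eqref{sa}.
\item[(ii)] $f$ is a.e.\ continuous, and there are $c,C>0$ such that $|f(x)|\le Ce^{x^2/2-c|x|}$ for all $x$.
\end{itemize}
In particular, \eqref{sa} implies \eqref{asclt} for all $f$ as in (ii) if and only if \eqref{norm} holds.
\end{theorem}

\begin{remark}
Thus the spacing condition of \cite{HWD} can be dropped in favor of the necessary condition \eqref{norm}, and \eqref{gamma} is replaced by the largest possible class. This class is smaller than $\mathcal C_I$: statement (i) fails for $f(x)=e^{x^2/2}/(2+x^2)$, whatever $\{b_n\}$ is.
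\end{remark}

Larger functions therefore need a better approximation. Given numbers $\eps_n\ge0$, consider the condition
\begin{equation}\label{close}
|M_n-W(b_n)|\le\eps_n\sqrt{b_n}\quad\text{for all large }n,\as
\end{equation}
Call $\psi:[1,\infty)\to(0,1]$ a \emph{rate function} if $\psi$ is nonincreasing, $\psi(x)\to0$, and $x\psi(x)$ is nondecreasing.

\begin{theorem}\label{t2}
Let $\psi$ be a rate function, $\eps_n=\psi(\sqrt{2\log\log b_n})$ for large $n$, and $f$ a test function.
\begin{itemize}
\item[1.] Suppose that $b_{n+1}-b_n=O(b_n/\log\log b_n)$. Then \eqref{asclt} holds for every $M$ satisfying \eqref{close} if and only if $f$ is a.e.\ continuous and
\begin{equation}\label{test}
\int_1^\infty f^*(x)\,e^{-x^2/2+x\psi(x)}\,dx<\infty .
\end{equation}
\item[2.] If the integrand in \eqref{test} has a nonincreasing integrable majorant, the ``if'' part holds for every $\{b_n\}$ satisfying \eqref{norm}.
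\end{itemize}
\end{theorem}

\begin{remark}
Let $0<\alpha\le1$ and $\eps_n=(2\log\log b_n)^{-\alpha/2}$. The function $(1+|x|)^{-\beta}\exp(x^2/2-|x|^{1-\alpha})$ passes the test \eqref{test} exactly when $\beta>1$, and part 2 then applies to it.
\end{remark}

Our third result tells precisely when the whole class $\mathcal C_I$ is admissible. It involves a variant of the counting function of Jamison, Orey and Pruitt \cite{JOP}, in which only the long steps are counted:
\[
N(x)=\#\{k:\ b_k>e^e,\ d_k\log\log b_k>1,\ \log b_k\le x\,d_k\}.
\]

\begin{theorem}\label{t3}
Let $b_n\to\infty$ be increasing and let $\eps_n\ge0$ be nonincreasing. Then \eqref{asclt} holds for every $f\in\mathcal C_I$ and every $M$ satisfying \eqref{close} if and only if
\[
\text{\rm(a)}\ D_n\sim\log b_n,\qquad
\text{\rm(b)}\ \eps_n=O\big((\log\log b_n)^{-1/2}\big),\qquad
\text{\rm(c)}\ N(x)=O(x)\ \text{as }x\to\infty .
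\]
\end{theorem}

\begin{remark}\label{rem}
Condition (c) holds if $d_k$ is nonincreasing, because then $kd_k\le D_k=O(\log b_k)$. It also holds if $d_k\log\log b_k\le A$: when $n$ is the last index counted by $N(x)$, we have $N(x)\le D_n\log\log b_n=O(xd_n\log\log b_n)=O(x)$.

No weaker upper bound on $d_k$ implies (c). Take $v_m$ rapidly increasing, let $d_k\sim\log b_k/v_m$ while $2v_m/\log v_m\le\log b_k\le mv_m/\log v_m$, and let $d_k\le1/\log\log b_k$ elsewhere. Then $N(2v_m)\ge(1+o(1))v_m\log m$, although $d_k\log\log b_k$ grows as slowly as we please. When (c) fails, Theorem \ref{t2} gives only a sufficient condition on an individual $f$ at a prescribed rate.
\end{remark}

Section \ref{s2} states our result for step-reinforced random walks. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, and the result of Section \ref{s2} in Section \ref{s6}. The letters $c$ and $C$ stand for positive constants that may change from line to line.

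\section{Applications to step-reinforced random walks}\label{s2}

Let $X=\{X_n\}$ be i.i.d.\ with $m_i=\E X_1^i$, $i=1,2$. Fix $p\in[0,1)$ and $\varsigma\in\{1,-1\}$. For $n\ge2$ let $\eta_n$ be Bernoulli with parameter $p$ and $U_n$ uniform on $\{1,\dots,n-1\}$, all these variables being independent. For a sequence $z=\{z_n\}$ define
\[
\tilde z_1=z_1,\qquad
\tilde z_n=\begin{cases}z_n,&\eta_n=0,\\ \varsigma\,\tilde z_{U_n},&\eta_n=1,\end{cases}
\qquad S_n[z]=\tilde z_1+\dots+\tilde z_n .
\]
Then $S_n=S_n[X]$ is the positively ($\varsigma=1$) or negatively ($\varsigma=-1$) step-reinforced random walk; see \cite{HWD,HZ} and the references there. Put
\[
q=\varsigma p,\qquad \mu=\frac{(1-p)m_1}{1-q},\qquad v=m_2-\mu^2 .
\]

\begin{theorem}\label{t4}
Suppose that $\E X_1^2<\infty$, $v>0$ and $f\in\mathcal C_I$.
\begin{itemize}
\item[1.] If $q<1/2$, then
\[
\frac1{\log n}\sum_{k=1}^n\frac1k\,f\Big(\frac{\sqrt{1-2q}\,(S_k-k\mu)}{\sqrt{vk}}\Big)\to\E f(Z)\as
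\]
\item[2.] If $q=1/2$, then
\[
\frac1{\log\log n}\sum_{k=2}^n\frac1{k\log k}\,f\Big(\frac{S_k-k\mu}{\sqrt{vk\log k}}\Big)\to\E f(Z)\as
\]
\end{itemize}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.1]{HWD} these relations are proved for continuous $f$ satisfying \eqref{gamma}, assuming a moment of order greater than two. Under finite variance they are proved for bounded continuous $f$ in \cite[Theorem 2.2]{HWD}, and we shall use that result. For elephant random walks, see also Zhang \cite[Corollary 4.2]{Zh}. The case $p=0$ is essentially the theorem of \cite{IL}.

The integrability assumption cannot be relaxed. If $f\ge0$ is a nondecreasing function of $|x|$ with $\E f(Z)=\infty$, the theorem applied to $\min(f,m)$ shows that the averages tend to infinity.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{s3}

Deleting finitely many terms affects none of the statements, so in Sections \ref{s3}--\ref{s5} we assume $b_0\ge e^e$. Write
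\[
s_k=\log b_k,\quad \ell_k=\log s_k,\quad V(s)=e^{-s/2}W(e^s),\quad \xi_k=V(s_k),\quad H_k=M_k/\sqrt{b_k}.
\]
Then $d_k\le s_k-s_{k-1}$ and $D_n\le s_n$. The process $V$ is stationary Gaussian with covariance $e^{-|s-t|/2}$.

Let $\|g\|_r=(\E|g(Z)|^r)^{1/r}$. For jointly Gaussian standard variables $Z_1,Z_2$ with correlation $\rho\ge0$, Gebelein's inequality \cite{Ge} and Nelson's hypercontractive inequality \cite{Ne} state that
\begin{equation}\label{gn}
|\operatorname{Cov}(g(Z_1),h(Z_2))|\le\rho\|g\|_2\|h\|_2,\qquad
\E|g(Z_1)h(Z_2)|\le\|g\|_{1+\rho}\|h\|_{1+\rho}.
\end{equation}

\begin{lemma}\label{l31}
(i) For any finite index set and any functions $g_k$ with $\|g_k\|_2<\infty$,
\[
\Var\Big(\sum_kd_kg_k(\xi_k)\Big)\le4\sum_kd_k\|g_k\|_2^2 .
\]
(ii) If $\E|g(Z)|\log(2+|g(Z)|)<\infty$, then $D_n^{-1}\sum_{k\le n}d_kg(\xi_k)\to\E g(Z)$ a.s.
\end{lemma}

\begin{proof}
(i) The correlation of $\xi_k$ and $\xi_l$ is $\rho_{kl}=\min(b_k/b_l,b_l/b_k)^{1/2}$, and
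\[
\sum_ld_l\rho_{kl}\le b_k^{-1/2}\int_0^{b_k}t^{-1/2}dt+b_k^{1/2}\int_{b_k}^\infty t^{-3/2}dt=4 .
\]
Now use \eqref{gn} and $2\|g_k\|_2\|g_l\|_2\le\|g_k\|_2^2+\|g_l\|_2^2$.

(ii) We follow Etemadi's method \cite{Et}. Assume $g\ge0$ and let $g_k=gI(g\le D_k)$. Since $\sum_{D_k<y}d_k/D_k\le C\log(2+y)$, the series $\sum_kd_k(g-g_k)(\xi_k)/D_k$ has finite mean. By Kronecker's lemma we may replace $g(\xi_k)$ by $g_k(\xi_k)$.

Fix $\theta>1$ and let $n_j$ be the last $n$ with $D_n\le\theta^j$, so that $D_{n_j}\sim\theta^j$. By (i) and the bound $\sum_{D_k\ge y}d_k/D_k^2\le2/y$,
\[
\sum_j\theta^{-2j}\Var\Big(\sum_{k\le n_j}d_kg_k(\xi_k)\Big)\le C\sum_k\frac{d_k\|g_k\|_2^2}{D_k^2}\le C\,\E g(Z).
\]
As $\E g_k(Z)\to\E g(Z)$, the convergence holds along $\{n_j\}$. The terms are nonnegative, so letting $\theta\downarrow1$ gives it along all $n$.
\end{proof}

\begin{lemma}\label{l32}
Let $\eps_n>0$. If $T_n(f,M)\to\E f(Z)$ a.s.\ for every $M$ satisfying \eqref{close}, then $f$ is a.e.\ continuous.
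\end{lemma}

\begin{proof}
Suppose not. After replacing $f$ by $-f$ if necessary, there are rationals $a<a'$ such that $E=\{f\le a\}\cap\overline{\{f\ge a'\}}$ has positive measure. Let $\{z_j\}$ be a dense sequence in $\{f\ge a'\}$. If $\xi_k\in E$, let $H_k$ be the first $z_j$ within distance $\eps_k$ of $\xi_k$; otherwise let $H_k=\xi_k$. Both $M_k=H_k\sqrt{b_k}$ and $M_k'=W(b_k)$ satisfy \eqref{close}. But Lemma \ref{l31} gives
\[
\liminf_{n\to\infty}\big(T_n(f,M)-T_n(f,M')\big)\ge(a'-a)\P(Z\in E)>0\as,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume (ii). For $0<\eps\le c/2$ let $\overline f_\eps(x)$ and $\underline f_\eps(x)$ be the supremum and infimum of $f$ over $(x-\eps,x+\eps)$. These functions are semicontinuous and are bounded in modulus by $Ce^{x^2/2-c|x|/2}$, so Lemma \ref{l31}(ii) applies to them. By \eqref{sa}, $\underline f_\eps(\xi_k)\le f(H_k)\le\overline f_\eps(\xi_k)$ for large $k$. Hence, almost surely, all limit points of $T_n(f,M)$ lie between $\E\underline f_\eps(Z)$ and $\E\overline f_\eps(Z)$. Both bounds tend to $\E f(Z)$ as $\eps\to0$, by dominated convergence. This proves (i).

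Assume (i). Lemma \ref{l32} with $\eps_n=1/n$ shows that $f$ is a.e.\ continuous. Since $\P(|Z-y|\le\eps)\ge c_\eps e^{-y^2/2+\eps|y|/2}$, it remains to show that $\sup_y|f(y)|\P(|Z-y|\le\eps)<\infty$ for some $\eps>0$.

If this fails, then after a possible change of the sign of $f$ there are points $y_m$ with
\[
f(y_m)p_m\ge m,\qquad p_m=\P(|Z-y_m|\le1/m).
\]
By Lemma \ref{l31} we can choose $0=n_0<n_1<\cdots$ so that, with probability at least $1-1/m$,
\[
\sum_{n_{m-1}<k\le n_m}d_kI(|\xi_k-y_m|\le1/m)\ge p_mD_{n_m}/2 .
\]
For $n_{m-1}<k\le n_m$, put $H_k=y_m$ if $|\xi_k-y_m|\le1/m$, and $H_k=\xi_k$ otherwise. Then \eqref{sa} holds, and on the above event
\[
T_{n_m}(f,M)\ge\frac m2-\frac1{D_{n_m}}\sum_{k\le n_m}d_k|f(\xi_k)| .
\]
The last average has mean $\E|f(Z)|$. So $T_{n_m}(f,M)\to\infty$ in probability, contrary to (i).
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s4}

The first lemma shows that rare events of $V$ near time $t$ decorrelate on the scale $1/\log t$.

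\begin{lemma}\label{l41}
Let $a>0$ and $e\le t_1<t_2<\cdots$, with $t_r-t_{r-1}\ge a/\log t_r$. Let $g_r\ge0$ satisfy $\|g_r\|_2<\infty$ and $\P(g_r(Z)\ne0)\le t_r^{-a}$. Then, for every finite index set,
\[
\Var\Big(\sum_rg_r(V(t_r))\Big)\le C_a\sum_r\|g_r\|_2^2 .
\]
Consequently, if $\P(Z\in E_r)\le t_r^{-a}$ and $\sum_r\P(Z\in E_r)=\infty$, then almost surely $V(t_r)\in E_r$ infinitely often.
\end{lemma}

\begin{proof}
Let $j\ge1$, $t=t_{r+j}$, $h=t-t_r$ and $\rho=e^{-h/2}$. Then $h\log t\ge aj$ and
\[
\frac1{1+\rho}-\frac12=\frac12\tanh\frac h4\ge\frac{\min(h,1)}{10}.
\]
By H\"older's inequality, $\|g_{r+j}\|_{1+\rho}\le t^{-a\min(h,1)/10}\|g_{r+j}\|_2$. So by \eqref{gn} the covariance of the terms with indices $r$ and $r+j$ is at most
\[
\min\{e^{-h/2},\,t^{-a\min(h,1)/10}\}\,\|g_r\|_2\|g_{r+j}\|_2 .
\]
For $h\le1$ the minimum is at most $e^{-a^2j/10}$. For $h>1$ it is at most the geometric mean $e^{-h/4}t^{-a/20}\le C_a(h\log t)^{-2}$. In both cases it is at most $C_aj^{-2}$, and the variance bound follows. Chebyshev's inequality with $g_r=I_{E_r}$ gives the last assertion.
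\end{proof}

We treat short and long steps separately. For short steps we use the ergodic theorem, as in \cite{Br,BCH}, but apply it to the running maximum $W^*(t)=\max_{u\le t}|W(u)|$.

\begin{lemma}\label{l42}
Let $G\ge0$ be nondecreasing with $\E G(|Z|)<\infty$, and put
\[
Q_k=b_k^{-1/2}\,W^*\big(b_k(1+1/\ell_k)\big)+\ell_k^{-1/2}.
\]
Then $\sum_{k\le n,\ d_k\ell_k\le1}d_kG(Q_k)=O(s_n)$ a.s.
\end{lemma}

\begin{proof}
The process $V^*(u)=e^{-u/2}W^*(e^u)$ is stationary. Let $I_k=[s_k+1/\ell_k,\,s_k+2/\ell_k]$. By the law of the iterated logarithm, $V^*(u)\le2\sqrt{\ell_k}$ for $u\in I_k$ and large $k$. For such $u$ and $k$,
\[
Q_k\le e^{1/\ell_k}V^*(u)+\ell_k^{-1/2}\le V^*(u)+5\ell_k^{-1/2}\le Y(u):=V^*(u)+\frac{15}{1+V^*(u)} .
\]
Hence $G(Q_k)\le\ell_k\int_{I_k}G(Y(u))\,du$.

If $u$ is large and $u\in I_k$, then $\ell_k\sim\log u$ and $u-3/\log u\le s_k\le u$. Among these indices, those with $d_k\ell_k\le1$ have total weight $\sum d_k=O(1/\log u)$: bound the first weight by $1/\ell_k$ and the others by $s_k-s_{k-1}$. Therefore
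\[
\sum_{k\le n,\ d_k\ell_k\le1}d_kG(Q_k)\le O(1)+C\int_0^{s_n+2}G(Y(u))\,du\as
\]
By the reflection principle, for large $y$,
\[
\P(Y(0)>y)\le\P(W^*(1)>y-30/y)\le C\,\P(|Z|>y).
\]
Since $G$ is monotone, $\E G(Y(0))<\infty$. Birkhoff's theorem completes the proof.
\end{proof}

Let $K=\{k:d_k\ell_k>1\}$ be the set of long steps.

\begin{lemma}\label{l43}
Let $G\ge0$ and $\E G(|Z|)<\infty$. Suppose that either $N(x)=O(x)$, or $G(y)\le g(y)e^{y^2/2}$ for a bounded, nonincreasing, integrable $g$ on $[0,\infty)$. Then $\sum_{k\le n,\ k\in K}d_kG(|\xi_k|)=O(s_n)$ a.s.
\end{lemma}

\begin{proof}
Put $\pi_k=\E\min\{(d_kG(|Z|)/s_k)^2,1\}$. We first show that $\sum_{k\in K}\pi_k<\infty$. In the first case $N(x)\le Cx$ for all $x>0$, and it suffices to note that
\[
\sum_{k\in K}\min\{(xd_k/s_k)^2,1\}\le N(x)+\sum_{r\ge0}4^{-r}N(2^{r+1}x)\le Cx .
\]
In the second case, $G(y)\le C\sqrt{s_k}$ for $y\le\sqrt{\ell_k}$, so this range contributes at most $Cd_ks_k^{-3/2}$ to $\pi_k$. On $y>\sqrt{\ell_k}$ substitute $w=d_ks_k^{-1}g(\sqrt{\ell_k})e^{y^2/2}$. The contribution of this range is at most
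\[
\frac{d_k\,g(\sqrt{\ell_k})}{s_k\sqrt{\ell_k}}\int_0^\infty\frac{\min(w^2,1)}{w^2}\,dw=\frac{2d_k\,g(\sqrt{\ell_k})}{s_k\sqrt{\ell_k}} .
\]
Since $d_k\le s_k-s_{k-1}$, comparison with an integral gives $\sum_k\pi_k\le C+4\int_1^\infty g(y)\,dy<\infty$.

By the Borel--Cantelli lemma, $G(|\xi_k|)\le s_k/d_k$ for all large $k\in K$. Viewing $G$ as an even function, let
\[
G_k'=GI(G\le\sqrt{s_k}),\qquad G_k''=GI(\sqrt{s_k}<G\le s_k/d_k),\qquad
\Sigma_i=\sum_{k\in K_i}d_k(G_k'+G_k'')(\xi_k),
\]
where $K_i=\{k\in K:2^i\le s_k<2^{i+1}\}$. Then $\E\Sigma_i\le C2^i$. For large $k\in K$ we have $s_k-s_{k-1}>1/\log s_k$ and $\P(G_k''(Z)\ne0)\le s_k^{-1/4}$. Apply Lemma \ref{l31}(i) to $G_k'$ and Lemma \ref{l41} to $d_kG_k''$. For large $i$ this yields
\[
4^{-i}\Var\Sigma_i\le C2^{-i/2}+C\sum_{k\in K_i}\pi_k .
\]
The right side is summable, so $\Sigma_i=O(2^i)$ a.s. Summing over $i$ proves the lemma.
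\end{proof}

A rate function satisfies, for $1\le x<y$,
\begin{equation}\label{psi}
0\le\psi(x)-\psi(y)\le(y-x)/y,\qquad 0\le y\psi(y)-x\psi(x)\le y-x .
\end{equation}

\begin{prop}\label{p41}
Assume \eqref{norm}, and let $M$ satisfy \eqref{close} with $\eps_n=\psi(\sqrt{2\ell_n})$ for a rate function $\psi$. Let $f$ be an a.e.\ continuous test function satisfying \eqref{test}. If $N(x)=O(x)$, or if the integrand in \eqref{test} has a nonincreasing integrable majorant, then \eqref{asclt} holds.
\end{prop}

\begin{proof}
Let $w$ be the integrand in the first case and its majorant in the second. Choose $u_m\uparrow\infty$ with $\int_{u_m}^\infty w\le2^{-m}$ and, in the second case, also $u_mw(u_m)\le2^{-m}$. Put
\[
\lambda(x)=1+\#\{m:u_m\le x\},\qquad F=\lambda f^* .
\]
Then $\lambda w$ is integrable. In the second case it has the nonincreasing integrable majorant $w(x)+\sum_mw(\max(x,u_m))$.

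It suffices to prove
\begin{equation}\label{ui}
\sum_{k\le n}d_kF(|H_k|)=O(s_n)\as
\end{equation}
Indeed, Theorem \ref{t1} applies to $f(x)I(|x|\le y)$ for each $y$, while $|f(x)|I(|x|>y)\le F(|x|)/\lambda(y)$ and $\lambda(y)\to\infty$.

Let $x_k=\sqrt{2\ell_k}$ and $y_k=\max(|\xi_k|,3)$. Kolmogorov's test \cite[Section 1.8]{IM} implies that almost surely $|V(s)|\le\sqrt{2\log s}+1$ for large $s$. Thus $y_k\le x_k+1$ for large $k$, and by \eqref{psi},
\[
\psi(x_k)\le\psi(x_k+1)+\frac1{x_k+1}\le\psi(y_k)+\frac1{y_k}.
\]
Define $\Lambda(y)=y+\psi(y)+1/y$ and $G(y)=F(\Lambda(\max(y,3)))$. We have shown that
\begin{equation}\label{dom}
F(|H_k|)\le G(|\xi_k|)\quad\text{for all large }k,\as
\end{equation}

By \eqref{psi}, the difference quotients of $\Lambda$ on $[3,\infty)$ lie in $[1/2,1]$, so $G$ is nondecreasing. For $y\ge3$ and $x=\Lambda(y)$,
\[
x^2/2\le y^2/2+y\psi(y)+2\le y^2/2+x\psi(x)+2,
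\]
whence $G(y)e^{-y^2/2}\le e^2\lambda(x)w(x)$. It follows that $\E G(|Z|)<\infty$. In the second case, since $x\ge y$, it also follows that $G(y)e^{-y^2/2}$ has a bounded, nonincreasing, integrable majorant. As $|\xi_k|\le Q_k$, \eqref{ui} follows from \eqref{dom} and Lemmas \ref{l42} and \ref{l43}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The spacing condition of part 1 gives $d_k\ell_k\le A$ for some $A$. It therefore implies \eqref{norm} and, by Remark \ref{rem}, $N(x)=O(x)$. So Proposition \ref{p41} yields part 2 and the sufficiency in part 1. Lemma \ref{l32} gives the necessity of a.e.\ continuity. We now suppose that \eqref{test} fails and construct an $M$ that satisfies \eqref{close} but not \eqref{asclt}. Below, $r$ is always large.

\emph{Step 1: blocks of indices.} For large $k$ we have $s_k-s_{k-1}\le2d_k\le2A/\ell_k$. Let $B=2A+3$ and $u_r=Br/\log r$, so that $u_{r+1}-u_r\sim B/\log r$. The indices with $s_k\in[u_{2r},u_{2r+1})$ have total weight at least $1/\log r$. Divide this interval into $m$ equal parts, with $m$ to be fixed in Step 3. For one part $[t_r,t_r+h_r)$, the set $J_r=\{k:t_r\le s_k<t_r+h_r\}$ satisfies
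\begin{equation}\label{mass}
\sum_{k\in J_r}d_k\ge\frac1{m\log r}.
\end{equation}
Moreover $t_r\sim2Br/\log r$ and $t_r-t_{r-1}\ge1/\log t_r$. Put $x=x(r)=\sqrt{2\log u_{2r+1}}$. Then
\[
e^{-x^2/2}\asymp\frac{\log r}{r},\qquad h_rx^2\le\frac{5B}m,\qquad \eps_k\ge\psi(x)\ge\frac\kappa x\quad(k\in J_r),
\]
where $\kappa=\psi(1)$.

\emph{Step 2: target points.} Since \eqref{test} fails, $f$ is unbounded. Let
\[
y_r=\inf\{|y|:|f(y)|\ge r\},\qquad \Psi(y)=\int_{\max(y,1)}^\infty e^{-u^2/2+u\psi(u)}du .
\]
From $f^*(u)\le1+\#\{r\ge1:y_r\le u\}$ we get $\sum_r\Psi(y_r)=\infty$. The terms are nonincreasing, so Cauchy's condensation test gives
\begin{equation}\label{div}
\sum_r\min\{\Psi(y_r),1/r\}=\infty .
\end{equation}
Choose $z_r$ with $|f(z_r)|\ge r$ and $\Psi(|z_r|)\ge\Psi(y_r)/2$. Write $z=|z_r|$ and
\[
E_r^0=\{u:|u-z_r|\le\psi(x)-\kappa/(2x)\}.
\]
This set contains an interval of length $\kappa/(2x)$ on which $|u|\le\max\{z-\psi(x)+\kappa/x,\,1\}$. By \eqref{psi} we also have $\Psi(z)\le(z-1)^{-1}e^{-z^2/2+z\psi(z)}$ for $z>1$. There are three cases.
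\begin{itemize}
\item If $z\le x$, then $\P(Z\in E_r^0)\ge cx^{-1}e^{-x^2/2}\ge1/r$.
\item If $x<z\le2x$, then $\psi(x)\ge\psi(z)$, and $\P(Z\in E_r^0)\ge cz^{-1}e^{-z^2/2+z\psi(z)}\ge c\Psi(y_r)$.
\item If $z>2x$, then $\Psi(y_r)\le2\Psi(2x)\le r^{-2}$.
\end{itemize}
In the third case let $E_r=\emptyset$. Otherwise choose $E_r\subset E_r^0$ with $\P(Z\in E_r)=\min\{\P(Z\in E_r^0),1/r\}$. By \eqref{div} and Lemma \ref{l41}, almost surely infinitely many of the events $A_r=\{V(t_r)\in E_r\}$ occur.

\emph{Step 3: the perturbation.} Let
\[
A_r'=\Big\{\max_{0\le h\le h_r}e^{-t_r/2}\big|W(e^{t_r+h})-W(e^{t_r})\big|\le\frac\kappa{4x}\Big\}.
\]
By Doob's inequality, $1-\P(A_r')\le16x^2(e^{h_r}-1)/\kappa^2$. Fix $m$ so large that $\P(A_r')\ge1/2$ and $h_r(2x+1)/2\le\kappa/(4x)$. The event $A_r'$ is independent of the path of $W$ up to time $e^{t_r}$ and is determined by time $e^{t_{r+1}}$. By L\'evy's conditional Borel--Cantelli lemma, $A_r\cap A_r'$ occurs infinitely often a.s.

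On $A_r\cap A_r'$ we have $|V(t_r)|\le2x+1$, so for $k\in J_r$,
\[
|\xi_k-V(t_r)|\le\frac{h_r}2|V(t_r)|+\frac\kappa{4x}\le\frac\kappa{2x},\qquad |\xi_k-z_r|\le\psi(x)\le\eps_k .
\]
Put $H_k=z_r$ for $k\in J_r$ on this event, and $H_k=\xi_k$ in all other cases. Then \eqref{close} holds. By \eqref{mass}, infinitely often
\[
\Big|\sum_{k\in J_r}d_kf(H_k)\Big|\ge\frac r{m\log r}\ge ct_r .
\]
But \eqref{asclt} would force these sums to be $o(t_r)$.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s5}

\begin{proof}[Proof of Theorem \ref{t3}]
Sufficiency is Proposition \ref{p41} with $\psi(x)=\min(1,C/x)$. For necessity, $f=1$ gives (a). Write $\overline\Phi(y)=\P(Z>y)$.

Suppose that (b) fails. Choose $n_m\uparrow\infty$ such that $y_m=\sqrt{\ell_{n_m}}$ and $e_m=\min(\eps_{n_m},1)$ satisfy $y_me_m\ge m$. Let
\[
f(x)=\sum_m\frac{I(x>y_m)}{m^2\,\overline\Phi(y_m)},\qquad H_k=\xi_k+\eps_k .
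\]
Then $f\in\mathcal C_I$, and
\[
p_m:=\overline\Phi(y_m-e_m)\ge e^{y_me_m-1/2}\,\overline\Phi(y_m)\ge e^{m-1/2}\,\overline\Phi(y_m).
\]
Since $\overline\Phi(y_m)=s_{n_m}^{-1/2+o(1)}$, (a) gives $p_mD_{n_m}\to\infty$. By Lemma \ref{l31}(i), with probability tending to one,
\[
\sum_{k\le n_m}d_kI(\xi_k>y_m-e_m)\ge p_mD_{n_m}/2 .
\]
As $\eps_k\ge e_m$ for $k\le n_m$, on this event $T_{n_m}(f,M)\ge e^{m-1/2}/(2m^2)$. So \eqref{asclt} fails.

Suppose that (c) fails. Choose $v_m\ge2$ with $v_{m+1}\ge2v_m$ and $N(v_m)\ge m^2v_m$. Define $y_m$ by $\overline\Phi(y_m)=1/(m^2v_m)$, and let $f(x)=\sum_mv_mI(x>y_m)$. Again $f\in\mathcal C_I$, and
\[
\sum_{k\in K}\P\big(f(Z)\ge s_k/d_k\big)=\E N(f(Z))\ge\sum_mN(v_m)\,\frac{\overline\Phi(y_m)}2=\infty .
\]
The $k$th probability is at most $\E f(Z)/s_k$. Lemma \ref{l41}, applied to the times $s_k$ with large $k\in K$, shows that $d_kf(\xi_k)\ge s_k$ infinitely often a.s. On the other hand, $D_{k-1}/D_k\to1$, so \eqref{asclt} for $M_k=W(b_k)$ would give $d_kf(\xi_k)=o(s_k)$. Thus \eqref{asclt} fails even for Brownian motion itself.
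\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s6}

We embed the walk built from the small steps in a Brownian motion. The large steps will matter only on a sparse set of times, and this set will be independent of the Brownian motion.

For $-1<q<1$ let
\[
a_n=\prod_{k<n}(1+q/k)^{-1}=\Gamma(1+q)\,n^{-q}\,(1+O(1/n)).
\]
Let $z$ be a sequence of independent integrable variables, independent of $\{\eta_n,U_n\}$. Then
\begin{equation}\label{cond}
\E(\tilde z_{n+1}\mid\tilde z_1,\dots,\tilde z_n)=(1-p)\E z_{n+1}+qS_n[z]/n .
\end{equation}
Hence, as in \cite{HWD,HZ}, $a_n(S_n[z]-\E S_n[z])$ is a martingale with differences $a_n(\tilde z_n-\E(\tilde z_n\mid\tilde z_1,\dots,\tilde z_{n-1}))$. Applying \eqref{cond} to deterministic sequences gives
\begin{equation}\label{mean}
\overline S_n[z]:=\E(S_n[z]\mid z)=a_n^{-1}\Big(z_1+(1-p)\sum_{l=2}^na_lz_l\Big).
\end{equation}
Note that $\{\tilde z_n^2\}$ is the sequence obtained from $\{z_n^2\}$ with $\varsigma=1$.

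\begin{lemma}\label{l61}
Let $h_n>0$ be constants with $h_n/n^q\to\infty$. Suppose that $h_n/n^\beta$ is eventually nondecreasing for some $\beta$ with $\beta>p/2$ and $\beta\ge q$.
\begin{itemize}
\item[(i)] If $z$ is deterministic and $\sum z_l^2/h_l^2<\infty$, then $S_n[z]-\overline S_n[z]=o(h_n)$ a.s.
\item[(ii)] If $z$ is as above and $\sum\E\min\{z_l^2/h_l^2,|z_l|/h_l\}<\infty$, then $S_n[z]-\E S_n[z]=o(h_n)$ a.s.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Apply \eqref{cond} and \eqref{mean} to $\{z_n^2\}$ with $\varsigma=1$. This gives $\E\tilde z_n^2\le z_n^2+Cn^{p-1}\sum_{l<n}l^{-p}z_l^2$. Since $2\beta>p$, we have $\sum_{n>l}n^{p-1}h_n^{-2}\le Cl^ph_l^{-2}$. Hence $\sum_n\E\tilde z_n^2/h_n^2<\infty$. So the martingale differences divided by $n^{-q}h_n$ form an a.s.\ convergent series, and Kronecker's lemma applies.

(ii) The hypothesis gives $\sum z_l^2/h_l^2<\infty$ a.s., so (i) applies conditionally on $z$. Splitting $z_l$ according to whether $|z_l|\le h_l$ shows that $\sum a_l(z_l-\E z_l)/(l^{-q}h_l)$ converges a.s. By \eqref{mean} and Kronecker's lemma, $\overline S_n[z]-\E S_n[z]=o(h_n)$ a.s.
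\end{proof}

From now on $q\le1/2$. Put $\delta=1/100$, $L_l=\log(l+2)$ and $c_l=c_0\sqrt l\,L_l^{-\delta}$, where $c_0>0$ is so large that $\P(|X_1|\le c_1)\ge1/2$. The sequence $c_l$ increases. Let $\theta_l=I(|X_l|>c_l)$. We have
\begin{gather}
\sum_l\frac{L_l^{2\delta}}{l^2}\E\big(X_l^4(1-\theta_l)\big)<\infty,\qquad
\sum_l\frac{\E\theta_l}{L_l^{2\delta}}<\infty,\qquad
\sum_l\frac{\E(|X_l|\theta_l)}{\sqrt l\,L_l^\delta}<\infty,\label{sums}\\
\sum_l\E\Big(\theta_l\min\Big\{\frac{X_l^2}{l\log L_l},\frac{|X_l|}{\sqrt l}\Big\}\Big)<\infty .\label{sum4}
\end{gather}
To see this, replace $X_l$ by $X_1$ and sum inside the expectation. The index $\nu=\min\{l:c_l\ge|X_1|\}$ satisfies $\nu L_\nu^{-2\delta}\asymp1+X_1^2$. Up to constants, the four sums are at most
\[
X_1^4L_\nu^{2\delta}/\nu,\qquad \nu L_\nu^{-2\delta},\qquad |X_1|\sqrt\nu\,L_\nu^{-\delta},\qquad X_1^2+X_1^2\sum_{X_1^2<l<\nu}\frac1{l\log L_l},
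\]
and each of these is at most $C(1+X_1^2)$.

Let $X_l'=X_l$ if $\theta_l=0$. If $\theta_l=1$, let $X_l'$ be a new independent sample from the law of $X_1$ given $|X_1|\le c_l$. Then $X_l'$ has this conditional law, and the sequence $X'$ is independent of $\{\theta_lX_l\}$. With $X_l''=X_l-X_l'$ we have
\[
\E(X_l')^2\le m_2,\qquad |X_l''|\le2|X_l|\theta_l,\qquad \E|X_l''|\le2m_2/c_l .
\]
By \eqref{cond}, $\E S_n-n\mu=(m_1-\mu)/a_n$. Thus $S_n-n\mu=\mathcal M_n/a_n+R_n$, where
\[
\mathcal M_n=a_n(S_n[X']-\E S_n[X']),\qquad R_n=S_n[X'']-\E S_n[X'']+O(n^q).
\]
Let $B_n^2=vn/(1-2q)$ if $q<1/2$, and $B_n^2=vn\log n$ if $q=1/2$. Put
\[
H_n=(S_n-n\mu)/B_n,\qquad b_n=\Gamma(1+q)^2n^{-2q}B_n^2,
\]
and define $d_n,s_n,\ell_n$ from $b_n$ as before, for large $n$. Then $a_nB_n=\sqrt{b_n}\,(1+O(1/n))$. In the two cases, $d_n\sim(1-2q)/n$ and $d_n\sim1/(n\log n)$ respectively, so $d_n\ell_n\to0$.

\begin{lemma}\label{l62}
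On an enlarged probability space, $\mathcal M_n=W(\tau_n)$, where $W$ is a Brownian motion independent of $\{\theta_lX_l\}$ and $0\le\tau_n\le b_n(1+O(L_n^{-\delta}))$ a.s.
\end{lemma}

\begin{proof}
Let $\Delta_n$ be the differences of $\mathcal M$ and $\mathcal F_n=\sigma(\mathcal M_1,\dots,\mathcal M_n)=\sigma(\tilde X_1',\dots,\tilde X_n')$. Apply Lemma \ref{l61}(ii) with $h_n=nL_n^{-\delta}$, first to $X'$ and then, using \eqref{sums}, to $\{(X_l')^2\}$ with $\varsigma=1$. We have $\E S_n[X']=n\mu+O(n^{2/3})$ by \eqref{mean}, and $\E(\tilde X_k')^2\le m_2$. Therefore
\[
\frac{S_n[X']}n=\mu+o(L_n^{-\delta}),\qquad \frac1n\sum_{k\le n}(\tilde X_k')^2\le m_2+o(L_n^{-\delta})\as
\]
Since $(1-p)m_1+q\mu=\mu$, \eqref{cond} and its analogue for the squares give $\E(\Delta_n^2\mid\mathcal F_{n-1})\le a_n^2(v+o(L_n^{-\delta}))$. Summing,
\begin{equation}\label{qv}
\sum_{k\le n}\E(\Delta_k^2\mid\mathcal F_{k-1})\le b_n(1+O(L_n^{-\delta}))\as
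\end{equation}

The Skorokhod embedding for martingales \cite[Theorem A.1]{HH} gives $\mathcal M_n=W(\tau_n)$, with $0=\tau_0\le\tau_1\le\cdots$ adapted to a filtration $\{\mathcal G_n\}$, and
\[
\E(\tau_n-\tau_{n-1}\mid\mathcal G_{n-1})=\E(\Delta_n^2\mid\mathcal F_{n-1}),\qquad \E(\tau_n-\tau_{n-1})^2\le C\,\E\Delta_n^4 .
\]
We realize $(W,\tau)$ by sampling from its conditional law given $\mathcal M$, using new independent randomness. Then $W$ is independent of $\{\theta_lX_l\}$.

Now $\tilde X_n'=\pm X_l'$ for an index $l\le n$ that is independent of $X'$. Hence $\E\Delta_n^4\le Ca_n^4\,\E(X_n^4(1-\theta_n))$. As $b_n\ge cna_n^2$ for $n\ge2$, \eqref{sums} yields $\sum_{n\ge2}L_n^{2\delta}b_n^{-2}\,\E\Delta_n^4<\infty$. By martingale convergence and Kronecker's lemma, $\tau_n$ differs from the left side of \eqref{qv} by $o(b_nL_n^{-\delta})$ a.s.
\end{proof}

\begin{lemma}\label{l63}
Almost surely $R_n=o(\sqrt{n\log\log n})$. If $q<1/2$, there is also a random set $\mathcal B\subset\mathbb N$, determined by $\{\theta_lX_l\}$, such that almost surely
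\[
\sum_{j\in\mathcal B}j^{-3\delta}<\infty,\qquad\text{and}\qquad
R_n=O(\sqrt n\,L_n^{-\delta})\quad\text{for }2^j\le n<2^{j+1},\ j\notin\mathcal B .
\]
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{sum4} and Lemma \ref{l61}(ii) with $h_n=\sqrt{n\log L_n}$ and $\beta=1/2$.

For the second, fix $\beta\in(\max(q,p/2),1/2)$ and put
\[
\zeta_l=|X_l|\theta_l+\E(|X_l|\theta_l),\qquad h_n=n^\beta\Big(1+\sum_{l\le n}l^{-\beta}L_l^\delta\zeta_l\Big).
\]
By \eqref{sums}, $\sum(X_l'')^2/h_l^2\le4\sum\theta_lL_l^{-2\delta}<\infty$ a.s. Lemma \ref{l61}(i), applied conditionally on $(X,X')$, gives $S_n[X'']-\overline S_n[X'']=o(h_n)$. By \eqref{mean},
\[
|\overline S_n[X'']|+|\E S_n[X'']|\le C\sum_{l\le n}(n/l)^q\zeta_l\le Ch_n .
\]
Thus $R_n=O(h_n)$ a.s. Let $\rho_j=2^{-j/2}h_{2^{j+1}}$, so that $h_n\le\rho_j\sqrt n$ for $2^j\le n<2^{j+1}$. Exchanging the order of summation and using $\beta<1/2$ and \eqref{sums}, we get
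\[
\sum_{j\ge1}\rho_jj^{-2\delta}\le C+C\sum_l\frac{\zeta_l}{\sqrt l\,L_l^\delta}<\infty\as
\]
The set $\mathcal B=\{j\ge1:\rho_j>j^{-\delta}\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
By \cite[Theorem 2.2]{HWD} the assertions hold for bounded continuous functions. Hence the weighted empirical measures converge weakly a.s., and the assertions hold for bounded a.e.\ continuous functions. As in the proof of Proposition \ref{p41}, it remains to verify \eqref{ui} for every nondecreasing $F\ge0$ with $\E F(|Z|)<\infty$.

Call $n$ \emph{bad} if $q<1/2$ and $2^j\le n<2^{j+1}$ for some $j\in\mathcal B$, and \emph{good} otherwise. By Lemma \ref{l62},
\begin{equation}\label{Hn}
|H_n|\le(1+O(1/n))\frac{W^*(\tau_n)}{\sqrt{b_n}}+\frac{|R_n|}{B_n},
\end{equation}
and $\tau_n\le b_n(1+1/\ell_n)$ for large $n$. Along good $n$, Lemma \ref{l63} gives $R_n/B_n=o(\ell_n^{-1/2})$; for $q=1/2$ its first assertion is enough. The law of the iterated logarithm disposes of the term $O(1/n)$. So $|H_n|\le Q_n$ for all large good $n$, and by Lemma \ref{l42} the good indices contribute $O(s_n)$ to \eqref{ui}.

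Now let $q<1/2$. For large $j$ and $2^j\le n<2^{j+1}$ we have $\tau_n\le2b_{2^{j+1}}\le16b_{2^j}$. Moreover,
\[
\P\Big(W^*(16b_{2^j})>4\sqrt{6\delta\,b_{2^j}\log j}\Big)\le2j^{-3\delta}.
\]
Since $W$ is independent of $\mathcal B$, the Borel--Cantelli lemma, applied given $\mathcal B$, shows that only finitely many of these events with $j\in\mathcal B$ occur. As $4\sqrt{6\delta}<1$, \eqref{Hn} and the first assertion of Lemma \ref{l63} give $|H_n|\le\sqrt{\log j}$ for all large bad $n$.

Finally, $F(y)\le\E F(|Z|)/\P(|Z|>y)\le Ce^{3y^2/4}$. So the bad indices below $2^{J+1}$ contribute at most
\[
O(1)+C\sum_{j\in\mathcal B,\ j\le J}j^{3/4}\le O(1)+CJ^{3/4+3\delta}\sum_{j\in\mathcal B}j^{-3\delta}=o(J)\as
\]
Since $s_n\asymp\log n$, this proves \eqref{ui} and the theorem.
\end{proof}

\end{document}
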